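\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\textbf{Proof.}}{\newline\hspace*{\fill}{$\Box$}\\}

\begin{document}
\title{Cubulated groups and property (QT)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a group acting geometrically on a CAT(0) cube complex need not
have property (QT). Our example is a torsion free hierarchically hyperbolic
group with no proper action on any finite product of quasitrees, although it
acts freely and cocompactly on the same square complex as a group with (QT).
We also show that no algorithm can decide whether the fundamental group of a
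compact non positively curved square complex has (QT).
\end{abstract}

\section{Introduction}

A quasitree is a connected graph, not necessarily locally finite, which is
quasi-isometric to a tree. Following Bestvina, Bromberg and Fujiwara
\cite{bbf}, a finitely generated group has property (QT) if its word metric
can be recovered, up to quasi-isometry, from the orbit map of an isometric
action on a finite $\ell_1$ product of quasitrees. They prove that this is
a commensurability invariant and that it holds for mapping class groups and
for residually finite hyperbolic groups. It also holds for Coxeter groups
\cite{dj}, and for the fundamental group of any compact orientable 3-manifold
without Sol or Nil summands \cite{hny}.

The obvious candidates to add to this list are the cubulated groups, by which
we mean those acting geometrically by automorphisms on a CAT(0) cube complex.
Here distance is measured by counting hyperplanes, and any family of disjoint
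hyperplanes is dual to a tree. Virtually compact special groups have (QT)
\cite{bbf}, and so do cocompact lattices in products of trees, even though
these can be simple. More generally, by Hagen and Petyt \cite{hp}, a
hierarchically hyperbolic group (HHG) has (QT) if its domains are quasitrees
and it is virtually colourable. Colourable means that the domains fall into
finitely many pairwise transverse families which are permuted by the group.
Tao \cite{tao} extends this criterion and asks which HHGs have (QT).

Known groups without (QT) include higher rank lattices \cite{bbf}, groups with
a distorted cyclic subgroup, and generalised Baumslag - Solitar groups with
infinite monodromy. The last of these is due to Button \cite{but}, who deduced
that (QT) fails for a CAT(0) group and is not a quasi-isometry invariant. An
HHG without (QT) can be extracted from \cite{bcfs}, which classifies the
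actions on hyperbolic spaces of an irreducible cocompact lattice in
$PSL(2,\R)\times PSL(2,\Q_p)$. However none of these groups is cubulated.
There are also bounded degree CAT(0) cube complexes \cite{ch}, and even square
complexes \cite{dp}, with no isometric embedding in a finite product of trees,
but those results do not concern group actions or quasi-isometric embeddings.

In this paper we settle the question of whether every cubulated group has
(QT). Theorem \ref{main} gives a compact non positively curved square complex
whose fundamental group $G$ has no proper action on a finite product of
quasitrees. Nor does $G$ have a factor preserving action with undistorted
orbits on a finite product of arbitrary hyperbolic spaces. The dimension is
best possible, since in dimension one we only obtain virtually free groups.
The obstruction cannot be seen in the universal cover, because a second group
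which does have (QT) acts freely and cocompactly on the same complex.
Moreover $G$ is an HHG, and it is hyperbolic relative to subgroups which all
have (QT).

We then show in Theorem \ref{undec} that (QT) is undecidable for the
fundamental groups of compact non positively curved square complexes, even if
these groups are known to be HHGs. Thus the question in \cite{tao} has no
algorithmic answer.

The closest earlier work is that of Hagen \cite{hag}, who used the lattices in
\cite{hug} which are not virtually torsion free to obtain an HHG with no
colourable structure. The strategy of forcing an awkward symmetry to survive
in every finite index subgroup is taken from there. We have to carry it out
with no torsion, in dimension two, and for all actions on hyperbolic spaces.
To rule out (QT) we follow \cite{but} in finding an element which can never be
loxodromic, using the fact that commuting loxodromics have the same endpoints.
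In Section 2 we show that an odd cycle of commuting conjugates produces such
an element, and in Section 3 we find an odd cycle in a group $W$ commensurable
with the right angled Artin group on a pentagon. This group does have (QT),
because the conjugacies are lost in a subgroup of index 5. In Section 4 we
embed $W$ in groups whose finite quotients we can prescribe. This is a version
of a construction of Bridson and Wilton (\cite{bw} Section 7), altered so that
colourings of hyperplanes are retained. The two main theorems are proved in
Sections 5 and 6.

\section{Actions on hyperbolic spaces}

All actions will be by isometries, and a proper action will mean a metrically
proper one. A hyperbolic space is a geodesic Gromov hyperbolic space, which is
not assumed to be proper.

For an isometry $g$ of a metric space with basepoint $o$, the {\bf stable
translation length} is
\[\tau(g)=\lim_{n\rightarrow\infty} d(o,g^no)/n.\]
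This is independent of $o$ and is invariant under conjugation and inversion.
If $g$ and $h$ commute then $\tau(gh)\leq\tau(g)+\tau(h)$ by the triangle
inequality. We say that $g$ is {\bf loxodromic} if $\tau(g)>0$.

In a hyperbolic space a loxodromic $g$ fixes exactly two boundary points,
namely the limits $g^+$ and $g^-$ of the quasigeodesic rays $(g^no)_{n\geq 0}$
and $(g^{-n}o)_{n\geq 0}$. As $h(g^\pm)=(hgh^{-1})^\pm$, any $h$ commuting
with $g$ fixes both of them. Hence commuting loxodromics $g,h$ satisfy
$\{g^+,g^-\}=\{h^+,h^-\}$. We also need the following standard fact, which is
often phrased in terms of the Busemann quasicharacter.

\begin{lem} \label{same}
Let $g$ and $h$ be commuting loxodromic isometries of a hyperbolic space with
$\tau(g)=\tau(h)$ and $g^+=h^+$. Then $gh^{-1}$ is not loxodromic.
\end{lem}
\begin{proof}
Quasigeodesic rays with the same limit are at finite Hausdorff distance, so
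we have $D\geq 0$ and integers $m(n)\geq 0$ with $d(h^no,g^{m(n)}o)\leq D$ for
all $n\geq 0$. Thus $m(n)\rightarrow\infty$ and
$d(o,g^{m(n)}o)/n\rightarrow\tau(h)$. As
$d(o,g^{m(n)}o)/m(n)\rightarrow\tau(g)=\tau(h)>0$, we obtain
$m(n)/n\rightarrow 1$. Now
\[d(o,(gh^{-1})^no)=d(h^no,g^no)\leq D+|m(n)-n|\,d(o,go),\]
and dividing by $n$ gives $\tau(gh^{-1})=0$.
\end{proof}

It is not enough to know that $g$ and $h$ are commuting conjugates, because
they might translate in opposite directions. The next result deals with this.

\begin{prop} \label{odd}
Let $n$ be odd and let $u_i$, for $i\in\Z/n$, be elements of a group $H$ such
that:\\
(i) $u_i$ commutes with $u_{i+1}$ for each $i$,\\
(ii) the elements $u_i$ are all conjugate in $H$,\\
(iii) the elements $u_iu_{i+1}^{-1}$ are all conjugate in $H$.\\
Then $u_0u_1^{-1}$ is not loxodromic in any action of $H$ on a hyperbolic
space.
\end{prop}
\begin{proof}
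Take any such action. By (ii) the $u_i$ have a common stable translation
length $\lambda$. If $\lambda=0$ then $\tau(u_0u_1^{-1})\leq 2\lambda=0$ by
(i). Otherwise every $u_i$ is loxodromic, and on applying (i) around the cycle
we see that each $u_i^+$ is one of the two points $u_0^\pm$. These cannot
alternate around a cycle of odd length, so $u_i^+=u_{i+1}^+$ for some $i$.
Then $u_iu_{i+1}^{-1}$ is not loxodromic by Lemma \ref{same}, and so neither
is $u_0u_1^{-1}$ by (iii).
\end{proof}

\section{Square complexes and the pentagon}

\subsection{Colourings}

A square complex is {\bf non positively curved} (NPC) if every vertex link is
a simple graph with no triangles. If $X$ is compact, connected and NPC then
its universal cover $\widetilde{X}$ is CAT(0), so that $\pi_1X$ is torsion
free and its cyclic subgroups are undistorted (see \cite{bh}). The 1-skeleton
of $\widetilde{X}$ is a simple graph. In particular if $X$ has one vertex then
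its edges represent distinct non-trivial elements of $\pi_1X$.

\begin{defn}
A {\bf $k$-colouring} of a square complex is a map from its edges to
$\{1,\ldots ,k\}$ such that, in every square, opposite sides have the same
colour and adjacent sides have different colours.
\end{defn}

The following is well known and goes back at least to the argument in
\cite{dj}.
\begin{lem} \label{trees}
Let $X$ be a compact connected NPC square complex with a $k$-colouring. Then
$\pi_1X$ acts on a product of $k$ trees, preserving factors, such that the
orbit maps are quasi-isometric embeddings.
\end{lem}
\begin{proof}
Lift the colouring to $\widetilde{X}$. All edges dual to a given hyperplane
have the same colour, and hyperplanes which cross have different colours. Thus
the hyperplanes of colour $i$ are disjoint and are dual to a tree $T_i$ on
which $\pi_1X$ acts. The combinatorial distance between two vertices of
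$\widetilde{X}$ is the number of hyperplanes separating them, so the
equivariant map from the vertex set of $\widetilde{X}$ to the $\ell_1$ product
$T_1\times\ldots\times T_k$ is an isometric embedding. Now apply the
\v{S}varc - Milnor lemma.
\end{proof}

\subsection{A twisted pentagon group}

Here all subscripts lie in $\Z/5$. Let
\[A=\langle x_0,\ldots ,x_4\,|\,x_ix_{i+1}=x_{i+1}x_i\rangle\]
be the right angled Artin group on a pentagon. Its presentation complex $S$
is the Salvetti complex, which is NPC and is 5-coloured by the labels $x_i$.

Let $\widehat{S}$ be the 5-fold cover of $S$ given by sending every $x_i$ to
$1\in\Z/5$. It has vertices $v_k$, an edge $e_{i,k}$ labelled $x_i$ running
from $v_k$ to $v_{k+1}$, and squares expressing the relations
\[e_{i,k}\,e_{i+1,k+1}=e_{i+1,k}\,e_{i,k+1}.\]
The map $\rho$ given by $v_k\mapsto v_{k+1}$ and $e_{i,k}\mapsto e_{i+1,k+1}$
is an automorphism of $\widehat{S}$ of order 5 which permutes the cells
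freely. Therefore $P=\widehat{S}/\langle\rho\rangle$ is an NPC square complex
with one vertex, and $\widehat{S}$ covers $P$ as well as $S$. Writing
$a_{i-k}$ for the image of $e_{i,k}$ in $P$, we have
\[W:=\pi_1P=\langle a_0,\ldots ,a_4\,|\,a_j^2=a_{j+1}a_{j-1}\rangle .\]
The cover $\widehat{S}\rightarrow P$ is the one given by sending every $a_j$
to $1\in\Z/5$. As $\widehat{S}$ inherits a 5-colouring from $S$, the group $W$
has (QT) by Lemma \ref{trees} and commensurability invariance.

We now set
\[u_j=a_ja_{j-1}a_{j-2}a_{j-3}a_{j-4}\qquad\mbox{and}\qquad z=u_0u_1^{-1}.\]

\begin{prop} \label{pent}
The element $z$ has infinite order, but it is not loxodromic in any action of
$W$ on a hyperbolic space.
\end{prop}
\begin{proof}
The loop in $\widehat{S}$ which is based at $v_k$ and is labelled $x_i^5$
projects to the loop $u_{i-k}$ in $P$. Thus in $\pi_1(\widehat{S},v_0)$, which
is a subgroup of both $A$ and $W$, we have $u_i=x_i^5$. It follows that $u_i$
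commutes with $u_{i+1}$, and that $z=x_0^5x_1^{-5}$ has infinite order.

For $l=i$ and $l=i+1$ the relation $x_ix_l^5x_i^{-1}=x_l^5$ holds in $A$.
Lift each side to a loop in $\widehat{S}$ based at $v_0$ and then project to
$P$. On the left hand side $x_l^5$ is read from $v_1$, so we obtain
\[a_iu_{i-1}a_i^{-1}=u_i\qquad\mbox{and}\qquad a_iu_ia_i^{-1}=u_{i+1}.\]
Hence the $u_i$ are all conjugate in $W$, and $a_i$ conjugates
$u_{i-1}u_i^{-1}$ to $u_iu_{i+1}^{-1}$. We can now apply Proposition \ref{odd}
with $n=5$.
\end{proof}

\subsection{Actions on products of quasitrees}

We use three known results to pass from single spaces to products.\\
\hfill\\
(1) If a group acts on a finite $\ell_1$ product of connected graphs then some
finite index subgroup preserves factors, that is it acts diagonally by an
isometric action on each graph (\cite{but} Theorem 6.1).\\
\hfill\\
(2) For a finite $\ell_2$ product of quasitrees the same is true once those
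factors isometric to $\R$ have been combined into a single Euclidean factor
(\cite{fl} Corollary 1.3; see \cite{hny} Section 2.1).\\
\hfill\\
(3) An isometry of a quasitree which is not loxodromic has bounded orbits
(\cite{man} Corollary 3.2).\\
\hfill\\
We include the $\ell_2$ metric because it is used to define (QT) in
\cite{hny}.

\begin{thm} \label{obst}
Let $G$ be the fundamental group of a compact connected NPC square complex,
and suppose that some copy of $W$ is contained in every finite index subgroup
of $G$. Then:\\
(i) The element $z$ is not loxodromic in any action of a finite index subgroup
of $G$ on a hyperbolic space.\\
(ii) No finite index subgroup of $G$ has a factor preserving action on a
finite product of hyperbolic spaces for which the orbit maps are
quasi-isometric embeddings.\\
(iii) There is no proper action of $G$ on a finite product of quasitrees, with
either the $\ell_1$ or the $\ell_2$ metric. In particular $G$ does not have
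(QT).
\end{thm}
\begin{proof}
For (i) we restrict the action to $W$ and use Proposition \ref{pent}. In any
factor preserving action as in (ii), it follows that $\tau(z)=0$ on each
factor and hence on the product. But $\langle z\rangle$ is infinite and
undistorted in $G$, so the orbit maps are not quasi-isometric embeddings.

For (iii), take any action of $G$ on such a product and let $H$ be the finite
index subgroup provided by (1) or (2). By (i) and (3), the orbits of $z$ are
bounded in every quasitree factor. If there is a Euclidean factor then the
image of $H$ in its isometry group is finitely generated and linear, hence
residually finite. As $z$ lies in every finite index subgroup of $H$, it acts
trivially on this factor. Thus the infinite group $\langle z\rangle$ has
bounded orbits on the product and the action is not proper.
\end{proof}

\section{Square complexes with prescribed finite quotients}

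\subsection{The construction}

By Burger and Mozes \cite{bm} there is an infinite torsion free simple group
$Q$ acting freely and cocompactly, preserving factors, on a product of two
regular locally finite trees. Having no subgroup of index 2, it inverts no
edge of either tree. The quotient $B$ is a compact NPC square complex which is
2-coloured by its horizontal and vertical edges. Each component of the
horizontal subgraph is a finite graph covered by the first tree, so we can fix
a closed horizontal edge path $t$ which is cyclically reduced and has length
$\ell\geq 1$. We base $B$ at the initial vertex of $t$. As $t$ is a local
geodesic, it represents an element of $Q$ of infinite order.

Let $Z$ be a compact NPC square complex with one vertex. Subdivide each edge
of $Z$ into $\ell$ edges and each square into $\ell^2$ squares, noting that
any colouring of a cover of $Z$ induces one of its subdivision. In the wedge
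$Z\vee B$, a {\bf letter} will mean either $t$ or one of the original edges of
$Z$ with either orientation. Thus every letter is a closed path of length
$\ell$. A {\bf spaced word} is a product of letters
\[r=c_1t^{n_1}c_2t^{n_2}\ldots c_mt^{n_m}\qquad (m\geq 1,\ n_i\geq 1)\]
where the $c_i$ are letters from $Z$. We write
$\overline{r}=c_1\ldots c_m\in\pi_1Z$. Note that $r$ is cyclically reduced of
syllable length $2m$ in the free product $\pi_1Z*Q$.

\begin{defn}
Let $r_1,\ldots ,r_s$ be spaced words, where $r_j$ has $L_j$ letters. Let
$V_j$ be a wedge of $L_j$ new copies of $B$ and let
$q_j=t_1t_2\ldots t_{L_j}$, where $t_i$ is the copy of $t$ in the $i$th
summand of $V_j$. The complex $Z[r_1,\ldots ,r_s]$ is formed from the disjoint
union of $Z\vee B$ and $V_1,\ldots ,V_s$ by attaching, for each $j$, a
cylinder of height one made of $\ell L_j$ squares. One end is attached along
$r_j$ and the other along $q_j$, so that the $i$th letter of $r_j$ lies
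opposite $t_i$.
\end{defn}

We refer to the edges running across a cylinder as its rungs. The reason for
using a new copy of $B$ for every letter is part (iii) of the next result.

\begin{prop} \label{con}
Let $X=Z[r_1,\ldots ,r_s]$ and $G=\pi_1X$, and let $\Gamma$ be the quotient of
$\pi_1Z$ by the normal closure of $\overline{r}_1,\ldots ,\overline{r}_s$.\\
(i) $X$ is a compact connected NPC square complex and $\pi_1Z$ embeds in
$G$.\\
(ii) The quotient map $\pi_1Z\rightarrow\Gamma$ extends to $G$, and every
homomorphism from $G$ to a finite group factors through this extension.\\
(iii) Suppose that $\phi$ is a homomorphism from $\Gamma$ onto a finite group
such that the corresponding regular cover of $Z$ has a $k$-colouring. Then the
corresponding regular cover of $X$ has a $(k+1)$-colouring.
\end{prop}
\begin{proof}
(i) The complexes $Z\vee B$ and $V_j$ are NPC. Whenever an attaching path
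passes through a vertex, its incoming and outgoing edges give distinct and non
adjacent vertices of the link. Indeed they are either two consecutive pieces
of a subdivided edge of $Z$, or two distinct horizontal directions in one copy
of $B$, or directions in different wedge summands. Each such passage adds one
new vertex to the link, corresponding to a rung, which is joined only to these
two vertices. This creates no loops, double edges or triangles, so $X$ is NPC.

The elements $r_j$ and $q_j$ have infinite order. Thus $G$ is the fundamental
group of a tree of groups, in which $\pi_1Z*Q$ is amalgamated with each
$\pi_1V_j=Q*\ldots *Q$ by setting $r_j=q_j$. In particular $\pi_1Z$ embeds.

(ii) Killing all of these copies of $Q$ turns the relation $r_j=q_j$ into
$\overline{r}_j=1$, so the resulting quotient of $G$ is $\Gamma$. As $Q$ is
infinite and simple, each copy dies in every finite quotient of $G$.

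(iii) Let $\widehat{X}$ be this cover of $X$. The preimage of $Z$ is the given
cover of $Z$, where we use the given colouring. The preimages of $B$, of $V_j$
and of the $j$th cylinder are disjoint unions of copies of these spaces,
because their fundamental groups die in $\Gamma$. Consequently each copy of
$V_j$ in $\widehat{X}$ has exactly one cylinder attached to it.

Give colour 1 to the horizontal edges in the preimage of the summand $B$ of
$Z\vee B$. Every lift of a letter now has a single colour. For each copy of
$V_j$, give all horizontal edges of its $i$th summand the colour of the lifted
letter lying opposite $t_i$ in the attached cylinder. Finally give colour
$k+1$ to all rungs and to the vertical edges in all copies of $B$. Every
square outside the preimage of $Z$ then has two opposite sides of colour
$k+1$, while its other two sides share a colour which is at most $k$.
\end{proof}

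\subsection{Relative and hierarchical hyperbolicity}

Say that $r_1,\ldots ,r_s$ are {\bf independent} if, in $\pi_1Z*Q$, no $r_j$
is a proper power and $r_j$ is not conjugate to $r_i^{\pm 1}$ for $i\neq j$.
We will not need the definitions of relative or hierarchical hyperbolicity,
only the following facts about finitely generated groups.\\
\hfill\\
(a) An infinite order element of a relatively hyperbolic group which is not
conjugate into a peripheral subgroup lies in a unique maximal virtually cyclic
subgroup, and this can be added to the peripheral subgroups (\cite{os}
Corollary 1.7).\\
\hfill\\
(b) Suppose that $G_1,G_2$ are relatively hyperbolic and that a peripheral
subgroup $C$ of $G_1$ is identified with a parabolic subgroup of $G_2$. Then
$G_1*_CG_2$ is hyperbolic relative to the other peripheral subgroups of $G_1$
together with those of $G_2$ (\cite{dah} Theorem 0.1 (3)).\\
\hfill\\
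(c) A group which is hyperbolic relative to finitely many HHGs is an HHG
(\cite{bhs2} Theorem 9.1).\\
\hfill\\
(d) A group acting geometrically on a CAT(0) cube complex and preserving a
factor system is an HHG. For the universal cover of a Salvetti complex, the
lifts of the Salvetti complexes of all non empty induced subgraphs form a
factor system. For a product of two trees, the whole space along with its
horizontal and vertical trees does so (\cite{bhs1} Section 8 and Remark 13.2;
see also \cite{hs}).\\

Thus $Q$ is an HHG by (d). So is $W$, because it acts geometrically on
$\widetilde{S}$ and each element permutes the labels $x_i$ by a rotation of
the pentagon.

\begin{prop} \label{rel}
If $r_1,\ldots ,r_s$ are independent then $G=\pi_1Z[r_1,\ldots ,r_s]$ is
hyperbolic relative to $\pi_1Z$, finitely many copies of $Q$, and the cyclic
groups $\langle r_j\rangle$. If moreover $\pi_1Z$ is an HHG then so is $G$.
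\end{prop}
\begin{proof}
The torsion free group $\pi_1Z*Q$ is hyperbolic relative to its two factors,
and no $r_j$ is conjugate into either of them. By independence
$\langle r_j\rangle$ is a maximal virtually cyclic subgroup and $r_j$ is not
conjugate into $\langle r_i\rangle$ for $i\neq j$. Hence (a) lets us add the
subgroups $\langle r_j\rangle$ to the peripheral structure one at a time.
Similarly $q_j$ has $L_j\geq 2$ syllables, all from different free factors of
$\pi_1V_j$, so it is not a proper power and $\pi_1V_j$ is hyperbolic relative
to these factors and $\langle q_j\rangle$. Now apply (b) to each of the $s$
amalgamations, and then apply (c).
\end{proof}

\section{Cubulated groups need not have (QT)}

We can now give our main example. Set
\[X=P[a_0t,\ldots ,a_4t]\qquad\mbox{and}\qquad X'=S[x_0t,\ldots ,x_4t].\]
We already know that $P$ and $S$ have the same universal cover. However this
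identification does not respect the labels on the edges, so some care is
needed to extend it.

\begin{lem} \label{cover}
The universal covers of $X$ and $X'$ are isomorphic square complexes.
\end{lem}
\begin{proof}
Let $Y$ and $Y'$ be the universal covers of $P\vee B$ and $S\vee B$. Call a
component of the preimage of $P$, $S$ or $B$ a $P$-block, $S$-block or
$B$-block respectively, and call a lift of the wedge point a node. Each node
lies in two blocks, exactly one of which is a $B$-block, and the blocks are
joined at the nodes in the pattern of a tree. In a $P$-block or $S$-block, an
edge will mean an edge before subdivision.

A marked line in $Y$ (or $Y'$) is an oriented bi-infinite path reading
$\ldots a_jta_jt\ldots$ (or $\ldots x_jtx_jt\ldots$) for some fixed $j$. Every
edge of a $P$-block or $S$-block lies on exactly one marked line. We claim
that, given any edge $e$ of a $P$-block and any edge $e'$ of an $S$-block,
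there is an isomorphism $f:Y\rightarrow Y'$ which sends $e$ to $e'$ and
induces a bijection between the marked lines.

Suppose first that we are given nodes $v\in Y$ and $v'\in Y'$, along with
$k\in\Z/5$. The covering maps from the $P$-block at $v$ to $P$ and from the
$S$-block at $v'$ to $S$ both lift to $\widehat{S}$, in such a way that $v$
and $v'$ go to $v_k$. We therefore obtain an isomorphism over $\widehat{S}$
between these blocks which sends $v$ to $v'$. Say that a node of the $P$-block
has height $h$ if it maps to $v_h$. Thus the height of $v$ is ours to choose.
An edge labelled $a_j$ which starts at height $h$ ends at height $h+1$, and it
is sent to an edge labelled $x_{j+h}$.

Start by defining $f$ in this way on the block containing $e$, where $v,v'$
are the initial nodes of $e,e'$ and $k$ is chosen so that $f(e)=e'$. We then
work outwards through the tree of blocks. On reaching a new $B$-block through
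a node $v$, map it to the $B$-block at $f(v)$ by the lift of the identity of
$B$ which agrees with $f$ at $v$. As $t$ has infinite order, the lifts of $t$
arrange the nodes of this block into disjoint bi-infinite sequences. Only $v$
has been given a height so far, so we can assign heights to the other nodes
such that the height drops by 1 along every lift of $t$. Now map the new
$P$-block at each of these nodes using the assigned height, and continue.

This defines an isomorphism $f$. Along a marked line reading $a_jt$ the height
alternately rises and drops by 1. Hence all of its $a_j$-edges start at the
same height $h$, and its image is a marked line reading $x_{j+h}t$. Every
marked line of $Y'$ arises in this way because each is determined by any one
of its edges in an $S$-block. This proves the claim.

Now $\widetilde{X}$ is a tree of spaces whose vertex spaces are copies of $Y$
and of the universal cover $U$ of $B\vee B$. If we mark the lines in $U$
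reading $\ldots t_1t_2t_1t_2\ldots$ then exactly one strip is attached along
every marked line of every vertex space. The same holds for $\widetilde{X'}$
with $Y'$ in place of $Y$. Map one copy of $Y$ to one copy of $Y'$ by the
claim and again work outwards. An isomorphism between vertex spaces which
respects marked lines extends over the adjacent strips. In each neighbouring
vertex space this prescribes the map on a single marked line, preserving its
orientation and sending each period $a_jt$ or $t_1t_2$ to a period. We extend
over a copy of $U$ by a lift of the identity of $B\vee B$, and over a copy of
$Y$ by applying the claim to one $a_j$-edge of this line. By induction we
obtain an isomorphism from $\widetilde{X}$ to $\widetilde{X'}$.
\end{proof}

\begin{thm} \label{main}
The groups $G=\pi_1X$ and $G'=\pi_1X'$ act freely and cocompactly on the same
CAT(0) square complex. Both are torsion free HHGs with no proper subgroup of
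finite index. However:\\
(i) $G'$ has (QT), by means of an action on a product of six trees.\\
(ii) $G$ has no proper action on any finite $\ell_1$ or $\ell_2$ product of
quasitrees, so it does not have (QT). Nor does it have a factor preserving
action on a finite product of hyperbolic spaces for which the orbit maps are
quasi-isometric embeddings.
\end{thm}
\begin{proof}
The first sentence follows from Proposition \ref{con} (i) and Lemma
\ref{cover}. The words $a_jt$ have syllable length two, so they are not proper
powers. They are independent because the $a_j$ are distinct and
$t\neq t^{-1}$. The same holds for the words $x_jt$, so both groups are HHGs
by Proposition \ref{rel}. In both cases the group $\Gamma$ in Proposition
\ref{con} is trivial, so neither group has a non-trivial finite quotient.

As $S$ has a 5-colouring, Proposition \ref{con} (iii) with $\phi$ trivial
gives a 6-colouring of $X'$. Thus (i) follows from Lemma \ref{trees}. For
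(ii), the only finite index subgroup of $G$ is $G$ itself and this contains
$W$, so Theorem \ref{obst} applies.
\end{proof}

It is shown in \cite{hny} Theorem 1.5 that a relatively hyperbolic group has
(QT) provided that it is residually finite and that its peripheral subgroups
have (QT) by means of factor preserving actions. These two provisos cannot
both be removed.

\begin{co}
A finitely presented group which is hyperbolic relative to subgroups with (QT)
need not have (QT).
\end{co}
\begin{proof}
By Proposition \ref{rel} the group $G$ is hyperbolic relative to copies of
$W$, $Q$ and $\Z$, all of which have (QT).
\end{proof}

We also obtain a torsion free version of the example in \cite{hag}, with a
stronger conclusion.

\begin{co}
The torsion free HHG $G$ does not embed in any virtually colourable HHG.
\end{co}
\begin{proof}
Let $K$ be a virtually colourable HHG containing $G$. By \cite{hp} Section 3,
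some finite index subgroup $K_0$ of $K$ has a factor preserving action on a
finite product of hyperbolic spaces for which the orbit maps are
quasi-isometric embeddings. As $G$ has no proper subgroup of finite index, we
have $G\leq K_0$. Infinite cyclic subgroups of an HHG are undistorted
(\cite{dhs} Theorem 7.1 and its correction), so $z$ is loxodromic on some
factor. This contradicts Proposition \ref{pent}.
\end{proof}

\section{Property (QT) is undecidable}

In Theorem \ref{main} we destroyed the cover $\widehat{S}\rightarrow P$
outright. We now make its survival depend on an undecidable condition. By a
theorem of Slobodskoi \cite{slo}, in the form given in \cite{bw} Section 2,
there is a finitely presented group
\[\Lambda=\langle b_1,\ldots ,b_n\,|\,w_1,\ldots ,w_p\rangle\]
for which no algorithm can decide whether a given word in the generators has
non-trivial image in some finite quotient of $\Lambda$. We can assume that the
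relators $w_j$ are non empty words.

\begin{thm} \label{undec}
There is an algorithm which takes a word $w$ in the generators of $\Lambda$
and returns a compact connected NPC square complex $X_w$, such that
$G_w=\pi_1X_w$ is a torsion free HHG and:\\
(i) If $w$ survives in some finite quotient of $\Lambda$ then a finite index
subgroup of $G_w$ acts on a product of six trees with the orbit maps being
quasi-isometric embeddings, so $G_w$ has (QT).\\
(ii) Otherwise all conclusions of Theorem \ref{obst} hold for $G_w$, so it has
no proper action on a finite product of quasitrees.

In particular no algorithm can decide whether the fundamental group of a
compact NPC square complex has (QT), even if this group is known to be an HHG.
\end{thm}
\begin{proof}
Let $Z$ be the wedge of $P$ with a rose having petals $b_1,\ldots ,b_n,y$.
Then $\pi_1Z$ is the free product of $W$ and a free group, so it is an HHG by
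(c). Given $w$, extend the list $w_1,\ldots ,w_p$ by the five words
\[w_{p+1+i}=a_i^{-1}wyw^{-1}y^{-1}\qquad (0\leq i\leq 4).\]
If $w_j$ is spelt $c_1c_2\ldots c_m$ then define the spaced word
\[r_j=c_1t\,c_2t\ldots c_{m-1}t\,c_mt^{j+1},\]
so that $\overline{r}_j=w_j$, and set $X_w=Z[r_1,\ldots ,r_{p+5}]$. As $Z$,
$B$ and $t$ are fixed, this complex can be constructed algorithmically from
$w$.

The syllable $t^{j+1}$ occurs exactly once in the cyclic word $r_j$, and does
not occur in $r_i^{\pm 1}$ for $i\neq j$. Hence the $r_j$ are independent and
$G_w$ is an HHG by Proposition \ref{rel}. The new relations set every $a_i$
equal to $wyw^{-1}y^{-1}$, and the defining relations of $W$ are consequences
of this. Therefore the group $\Gamma$ in Proposition \ref{con} is
$\Lambda*\langle y\rangle$.

Suppose that $w$ has non-trivial image $\omega$ in a finite quotient $F$ of
$\Lambda$. Form the finite wreath product $(\Z/5)^F\rtimes F$, writing
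$\delta_g$ for the basis element of $(\Z/5)^F$ indexed by $g\in F$. Map
$\Gamma$ to this group by sending $\Lambda$ onto $F$ and $y$ to $\delta_1$,
and let $\phi$ be the resulting map onto its image. Every $a_i$ is sent to the
same element $\delta_\omega-\delta_1$, which has order 5. Thus in the
corresponding cover of $Z$, every component of the preimage of $P$ is a copy
of $\widehat{S}$ and so has a 5-colouring. The remaining edges of this cover
lie in no square and can be given colour 1. By Proposition \ref{con} (iii) a
finite cover of $X_w$ has a 6-colouring, and (i) follows from Lemma
\ref{trees} and the commensurability invariance of (QT).

Suppose instead that $w$ dies in every finite quotient of $\Lambda$. Any
homomorphism from $G_w$ to a finite group factors through $\Gamma$, so it
kills $w$ and hence every $a_i$. Thus $W$, which embeds in $G_w$ by
Proposition \ref{con} (i), lies in every normal subgroup of finite index and
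so in every subgroup of finite index. Now (ii) follows from Theorem
\ref{obst}.
\end{proof}

We finish by noting that our groups without (QT) are not residually finite,
and that the argument depends on this. We do not know whether every residually
finite cubulated group has (QT).

\end{document}
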